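# Exact Correlated Equilibrium in Compact Games in Strongly Quasi-polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Ellipsoid Against Hope algorithm of Papadimitriou and Roughgarden, in the exact form due to Jiang and Leyton-Brown, finds a correlated equilibrium of a compact game in a number of steps that grows with the bit length of the payoffs. Linear programming is now known to be strongly polynomial, but that theorem does not cover the exponentially large program defining correlated equilibria. We show that the dependence on the payoffs can nevertheless be removed. For graphical, polymatrix, congestion and action-graph games of combinatorial size $K$, with arbitrary real payoffs, we compute an exact correlated equilibrium in $2^{O(\log^2K)}$ arithmetic operations. A variant performs only polynomially many operations on the payoffs, at the price of slower bookkeeping. For arbitrary representations with integer payoffs bounded by $u$, we reduce the number of expected-utility evaluations from $\mathrm{poly}(K,\log u)$ to $\mathrm{poly}(K,\log\log u)$. The only step of our algorithm that is not strongly polynomial is a search game on integer vectors that makes no reference to the payoffs.

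## 1 Introduction

The correlated equilibria (CE) of a finite game are the solutions of a linear program with one variable for each pure strategy profile. For a compactly represented game with many players, this program is exponentially larger than the input. Papadimitriou and Roughgarden [2008] showed that it can still be solved whenever expected utilities under independent mixed strategies are easy to compute. Jiang and Leyton-Brown [2010] made their algorithm exact and obtained equilibria with small support. The method has since been extended, for instance to polyhedral games [Farina & Pipis, 2024].

These algorithms are weakly polynomial. They run the ellipsoid method to a precision set by the bit length of the payoffs, so their iteration counts are unbounded even when the players and actions are fixed, and they do not apply to real payoffs. This paper asks whether the cost of an exact CE can be bounded in terms of the structure of the game alone. To our knowledge, the best such bound for general graphical, polymatrix or congestion games is exponential in the number of players.

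### 1.1 Recent progress on strongly polynomial algorithms

OpenAI [2026] gave a strongly polynomial algorithm for linear programming, and Li, Tang and Fang [2026] improved its running time. This answers our question for classes whose equilibria have an explicit small formulation, such as anonymous games. It does not do so for graphical, polymatrix or congestion games. There, optimizing over CE is NP-hard [Papadimitriou & Roughgarden, 2008], so neither a small formulation nor an efficient pricing oracle is available unless P = NP. A separation oracle does not suffice either: in general, no deterministic algorithm needs a number of oracle calls bounded in terms of the dimension [Dadush, Végh & Zambelli, 2026, Proposition 1.1].

The engine of the new linear programming algorithm is a *price search* (see Fearnley [2026] and Comin [2026]). It locates a hidden vector from a sign for every coordinate, provided that the sign is correct wherever the error is largest, in either direction. The oracle behind Ellipsoid Against Hope cannot supply such signs. It produces some violated constraint, and it can never certify that a given kind of constraint is absent.

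### 1.2 Our results

Let $K$ be the size of a representation, counting each numerical parameter as one symbol. We prove three bounds for computing an exact CE with polynomial-size support.

1. If the payoffs are low-degree polynomials in the parameters, as in all the representations named above, then $2^{O(\log^2K)}$ operations suffice for all real parameter values (Theorem 4.12).
2. For the same games, $\mathrm{poly}(K)$ operations on real numbers suffice, if we also allow a polynomial-space Boolean computation to choose the next step (Theorem 4.12).
3. For any representation with the polynomial expectation property and integer payoffs bounded by $u$, $\mathrm{poly}(K,\log\log u)$ expected-utility evaluations suffice under the same allowance (Theorem 4.7).

The algorithms are Las Vegas in general, and deterministic for graphical, polymatrix and congestion games. We fall short of a strongly polynomial algorithm. We do prove a strongly polynomial reduction to a combinatorial problem, the *sector game* of Section 4.2, so a polynomial-time solver for that game would close the gap.

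The proof has three parts.

- We show that polynomially many pure profiles refute an entire multiplicative neighborhood of a dual vector, whose width does not depend on the payoffs. It follows that, at any trial scaling, we can name one coordinate that is not the largest in any surviving dual solution.
- We show that these one-coordinate answers suffice to search all scalings. A recursion turns the answer "not the largest" into "not among the $j$ largest", doubling $j$ at each level.
- We compress the scalings that matter into short integers.

Several ingredients are adapted from earlier work. Certifying that a coordinate is small at a given scaling is the pattern of Chubanov [2015]. Our first part uses a barycentric spanner [Awerbuch & Kleinberg, 2008] and extends the conditioning argument of Jiang and Leyton-Brown. The market of small experts in the second part is modeled on OpenAI's price search, although the feedback and the recursion differ. The third part follows OpenAI's strategy of restarting when a new scale appears, bounding the restarts by counting polynomials, and decoding by lattice reduction. It also relies on Frank and Tardos [1987].

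Section 2 fixes the model, Section 3 recalls what we need from Ellipsoid Against Hope, and Section 4 gives the algorithm and its analysis.

## 2 Preliminaries

There are $n$ players. Player $p$ has action set $S_p$, and $m=\max_p|S_p|$. The set of pure profiles is $S$, and $u^p_s$ is the payoff of $p$ at $s\in S$. There is one incentive constraint $c=(p,i,j)$ for each player $p$ and each ordered pair of distinct actions $i,j\in S_p$. We write $N$ for the number of constraints and assume $N\ge2$. The matrix $U$ has entries
$$U_{(p,i,j),s}=\mathbf 1[s_p=i]\,\bigl(u^p_s-u^p_{j s_{-p}}\bigr),$$
and $U_s$ denotes its column at $s$. Logarithms are to base 2.

**Definition 2.1.** A *correlated equilibrium* is a probability distribution $x$ on $S$ with $Ux\ge0$.

An *operation* is an addition, subtraction, multiplication, division or comparison of real numbers, or a bit operation on auxiliary data. A representation consists of combinatorial data and real parameters $a_1,\dots,a_\ell$. Its size $K$ is the length of the combinatorial data plus $\ell$. We always assume the first two of the following properties.

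- *Polynomial type:* $n$ and $m$ are at most $\mathrm{poly}(K)$.
- *Polynomial expectation property:* the expected payoffs under a product distribution can be computed in $\mathrm{poly}(K)$ operations, using numbers of polynomial length on rational input.
- *Algebraic payoffs:* each $u^p_s$ is a polynomial in $a_1,\dots,a_\ell$ of degree at most $\mathrm{poly}(K)$, with integer coefficients whose absolute values sum to at most $2^{\mathrm{poly}(K)}$.

In graphical, polymatrix, hypergraphical, anonymous, congestion and action-graph games (with explicitly listed actions), every payoff is a signed sum of table entries. The usual expectation algorithms for these games use only additions and multiplications. All three properties therefore hold.

The second property lets us compute $Ux$ for any product distribution $x$. It also lets us compute $\sum x_sU_s$ over the profiles extending a given *prefix* $(s_1,\dots,s_k)$, since conditioning on a prefix gives another product distribution.

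We use the following theorem throughout.

**Theorem 2.2** ([OpenAI, 2026]; [Li *et al.*, 2026, Theorem 1]). *A linear program with real data can be solved exactly in a number of operations polynomial in its numbers of variables and constraints. On rational input, all intermediate numbers have polynomial length.*

## 3 The Ellipsoid Against Hope Algorithm

For a set $C\subseteq S$, define the convex cone
$$D(C)=\{y\in\mathbb R^N_{>0} : y\cdot U_s<0\text{ for all }s\in C\}.$$
Ellipsoid Against Hope adds profiles to $C$ until $D(C)$ is empty. Its source of profiles is the following construction, which goes back to Hart and Schmeidler [1989]. Given $y>0$, let $x^p$ be the stationary distribution of the Markov chain on $S_p$ that moves from $i$ to $j$ at rate $y_{(p,i,j)}$. Let $x(y)$ be the product of the $x^p$. It is computable by Gaussian elimination.

**Lemma 3.1.** *For every $y>0$ we have $y\cdot Ux(y)=0$. If $\eta\le1/3$ and $|y'_c-y_c|\le\eta y_c$ for all $c$, then for all $s$,*
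$$e^{-3nm\eta}\le x(y')_s/x(y)_s\le e^{3nm\eta}.$$

*Proof.* Let $v_i$ be the expected payoff of action $i$ of player $p$ against the other players' distributions. Player $p$ contributes $\sum_{i\ne j}y_{(p,i,j)}x^p_i(v_i-v_j)$ to $y\cdot Ux(y)$. The coefficient of each $v_i$ vanishes by stationarity.

By the Markov chain tree theorem, $x^p_i$ is a ratio of two homogeneous polynomials in $y$ of degree $|S_p|-1$ with nonnegative coefficients. It therefore changes by a factor of at most $((1+\eta)/(1-\eta))^m\le e^{3m\eta}$. □

**Lemma 3.2.** *Given $C$, in $\mathrm{poly}(K,|C|)$ operations we can find one of the following:*

- *a CE supported on at most $N+1$ profiles of $C$;*
- *a point $y\in D(C)$ each of whose coordinates is the absolute value of an $N\times N$ determinant with entries from $U$ and $\{0,\pm1\}$.*

*Proof.* Test by linear programming whether some CE is supported on $C$. If so, reduce its support by applying Carathéodory's theorem to the vectors $(U_s,1)$.

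Otherwise the minimax theorem gives $y\ge0$ with $y\cdot U_s<0$ on $C$. After perturbing and scaling $y$, we see that the polyhedron $\{y\ge\mathbf 1 : y\cdot U_s\le-1\text{ for }s\in C\}$ is nonempty. Find a vertex, express it by Cramer's rule, and clear the common denominator. □

We call a point of the second kind a *witness*. The original algorithm is slow because the coordinates of a witness can differ by enormous factors, which the ellipsoid method resolves a constant factor at a time. We will search over their logarithms instead.

## 4 Our Algorithm

### 4.1 The Sector Oracle

Write $V_s=(U_s,1)\in\mathbb R^{N+1}$, and let $V$ be the matrix with these columns. Fix a positive integer $\kappa$, which controls the failure probability, and put $G=(2^{\kappa+1}m)^n$. The next lemma is our only use of randomness.

**Lemma 4.1.** *Let $x$ be a product distribution with positive entries, let $\lambda\in\mathbb R^{N+1}$, and put $F(s)=x_s\,\lambda\cdot V_s$. In $\mathrm{poly}(K,\kappa)$ operations we can find $s^\circ$ such that, with probability at least $1-n2^{-\kappa}$,*
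$$|F(s^\circ)|\ge\max_s|F(s)|/G.$$

*Proof.* For each player $p$ and action $i$, choose $\xi^p_i$ independently and uniformly from $\{1,\dots,2^\kappa\}$. For a prefix $\pi$ of length $k$, let
$$H(\pi)=\sum_{s\text{ extends }\pi}F(s)\prod_{p>k}\xi^p_{s_p}.$$
This is a known multiple of an expectation under a product distribution, so we can compute it. It satisfies $H(\pi)=\sum_i\xi^{k+1}_iH(\pi i)$, where the values $H(\pi i)$ do not depend on $\xi^{k+1}$.

Let $\pi$ and $\pi i$ be consecutive prefixes of a maximizer of $|F|$. With the other random variables fixed, at most one value of $\xi^{k+1}_i$ makes $|H(\pi)|<|H(\pi i)|/2$. Hence $|H(\emptyset)|\ge2^{-n}\max|F|$ with the stated probability.

Now start from the empty prefix and repeatedly choose the extension with the largest $|H|$. Each step loses a factor of at most $m2^\kappa$, and the last value is $|F(s^\circ)|$. □

*Remark.* If we can compute $\sum F(s)^2$ over the extensions of any prefix, then greedy descent on that sum finds $s^\circ$ deterministically, losing a factor of at most $m^{n/2}$. This requires expectations of products of two payoffs under product distributions. For graphical and polymatrix games, enumerate the actions appearing in each pair of tables. For congestion games, compute the joint load distribution of each pair of resources by dynamic programming over the players.

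From now on, all statements assume that every call to Lemma 4.1 succeeds. We account for failures in the proof of Theorem 4.7. Put
$$\delta=\frac1{2m^n(1+G)^{N+1}}.$$

**Lemma 4.2.** *Given a product distribution $x$ with positive entries, in $\mathrm{poly}(K,\kappa)$ operations we can find a set $C$ of at most $2N+2$ profiles with the following property. For every distribution $x'$ with $|x'_s-x_s|\le\delta x_s$ for all $s$, the vector $Ux'$ is a convex combination of $\{U_s:s\in C\}$.*

*Proof.* Let $v_s=x_sV_s$. We perform Gaussian elimination on these vectors implicitly. After step $k$ we hold a matrix $L_k$ such that the first $k$ coordinates of $L_kv_s$ vanish for every $s$. Initially $L_0=I$.

At step $k$, apply Lemma 4.1 to the $k$th coordinate of $L_{k-1}v_s$, obtaining a profile $s^k$. If that coordinate is zero at $s^k$, then it is zero at every profile, and we set $L_k=L_{k-1}$. Otherwise define
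$$L_kv=L_{k-1}v-\frac{(L_{k-1}v)_k}{(L_{k-1}v_{s^k})_k}\,L_{k-1}v_{s^k}.$$
For every $v=v_s$, the fraction has absolute value at most $G$. By induction, $v_s-L_kv_s$ is a linear combination of $v_{s^1},\dots,v_{s^k}$ whose coefficients have $\ell_1$-norm at most $(1+G)^k-1$.

Let $C_1=\{s^1,\dots,s^{N+1}\}$. Since $L_{N+1}v_s=0$ and $|S|\le m^n$, we get
$$V(x'-x)=\sum_s\frac{x'_s-x_s}{x_s}\,v_s=\sum_{s\in C_1}\beta_sv_s\qquad\text{with }|\beta_s|\le\tfrac12.$$
Let $\nu\ge0$ be obtained from $x$ by halving its entries on $C_1$. Then
$$Vx'=V\nu+\sum_{s\in C_1}(\tfrac12+\beta_s)v_s.$$

It remains to find $C_2$, of size at most $N+1$, such that $V\nu$ lies in the cone generated by $\{V_s:s\in C_2\}$. For a prefix $\pi$, we can compute $\nu[\pi]=\sum_{s\text{ extends }\pi}\nu_sV_s$. For $k=0,\dots,n$, maintain at most $N+1$ prefixes of length $k$ whose vectors $\nu[\pi]$ contain $V\nu$ in their cone. To advance $k$, replace each prefix by all its one-step extensions and prune the list by Carathéodory's theorem. At $k=n$ the prefixes are profiles, and they form $C_2$.

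Thus $Vx'$ lies in the cone generated by $\{V_s : s\in C\}$, where $C=C_1\cup C_2$. The last coordinate shows that the coefficients sum to one. □

Put $\eta=\delta/(8nm)$, and let $C(y)$ be the set obtained by applying Lemma 4.2 to $x(y)$.

**Corollary 4.3.** *If $|y'_c-y_c|\le\eta y_c$ for all $c$, then $y'\cdot U_s\ge0$ for some $s\in C(y)$.*

*Proof.* By Lemma 3.1, the distribution $x(y')$ satisfies the hypothesis of Lemma 4.2, and $y'\cdot Ux(y')=0$. □

The width $\eta$ does not depend on the payoffs. This is what allows a short run of the ellipsoid method to give an exact conclusion.

**Lemma 4.4** (Sector Oracle). *Given $\rho\in\mathbb R^N_{>0}$ and an integer $\alpha\ge1$, in $\mathrm{poly}(K,\kappa,\alpha)$ operations we can find a set $C$ and an index $c$ such that every $y\in D(C)$ satisfies*
$$\frac{y_c}{\rho_c}<2^{-\alpha}\max_{c'}\frac{y_{c'}}{\rho_{c'}}.\tag{1}$$

*Proof.* Let $\epsilon=2^{-\alpha}/N$ and $\gamma=\eta\epsilon/2$, and write $\circ$ for the coordinatewise product. Run the central-cut ellipsoid method [Grötschel *et al.*, 1988, Section 3.2] from a ball containing $[0,2]^N$ until the volume is below $(\gamma/2)^N$. We answer a query $v$ as follows.

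If $v\notin[\epsilon/2,2]^N$, return a violated bound. Otherwise add $C(\rho\circ v)$ to $C$. By Corollary 4.3 and the minimax theorem, some distribution $\mu$ on this set has the following property: $g=\rho\circ U\mu$ satisfies $g\cdot v'\ge0$ whenever $\|v'-v\|_\infty\le\gamma$. Equivalently, $g\cdot v\ge\gamma\|g\|_1$. Find such a $\mu$ by linear programming.

If $g=0$, then $D(C)$ is empty and we may return any index. Otherwise scale $g$ so that $\|g\|_1=1$. By bisection, find a vector $\hat g$ of short rationals with $\|\hat g-g\|_1\le\gamma/8$, and return the cut $\hat g\cdot(v'-v)\le0$. The ellipsoid method sees only short rationals and stops after $\mathrm{poly}(N,\log(1/\gamma))$ steps.

Suppose that, at the end, $\rho\circ v^*\in D(C)$ for some $v^*\in[\epsilon,1]^N$. Every $v'$ with $\|v'-v^*\|_\infty\le\gamma/4$ lies in $[\epsilon/2,2]^N$. For each cut we have $g\cdot v^*<0$, and hence
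$$\hat g\cdot(v'-v)<\gamma/4-\gamma+2\cdot\gamma/8<0.$$
So the final ellipsoid contains a cube of volume $(\gamma/2)^N$, a contradiction.

Now suppose that (1) fails for every index $c$, at a point $y^c\in D(C)$. Normalize each $y^c$ so that $\max_{c'}y^c_{c'}/\rho_{c'}=1$. The average of these points lies in $D(C)$ and in $\rho\circ[\epsilon,1]^N$, which we have just excluded. Thus some index satisfies (1) throughout $D(C)$. We find it by solving $N$ linear programs. □

### 4.2 The Sector Game

The *sector game* has parameters $N,R\ge2$. In each round a solver queries a vector $w\in\mathbb Z^N_{\ge0}$ and receives an index $c$. A vector $z\in\{0,\dots,R\}^N$ *survives* if, in every round, $c$ is not a maximizer of $z-w$. The solver must end with no survivors, whatever answers it receives.

Few queries suffice if computation is free. The argument is a version of the halving method of Chen, Li and Yannakakis [2024].

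**Lemma 4.5.** *The sector game can be solved with $O(N^2\log R)$ queries in $\{0,\dots,R\}^N$ and with $\mathrm{poly}(N,\log R)$ space.*

*Proof.* Let $Z\neq\emptyset$ be the set of survivors. Query an integer minimizer $w$ of
$$\sum_{z\in Z}\max_c(z_c-w_c)+\frac{|Z|}N\sum_cw_c.$$
This function is unchanged by adding a constant to all coordinates. When $\min_cw_c=0$, lowering a coordinate that exceeds $R$ decreases it. So a global minimizer lies in $\{0,\dots,R\}^N$, and it can be found by enumeration in polynomial space.

Lowering $w_c$ by one cannot decrease the function. Hence each $c$ maximizes $z-w$ for at least $|Z|/N$ survivors, and any answer removes that many. □

**Lemma 4.6.** *The sector game can be solved deterministically in $2^{O(\log^2(N\log R))}$ bit operations, with queries bounded by $2N(R+1)$.*

*Proof.* For $j$ a power of two and $b\in\mathbb Z^N_{\ge0}$, we construct a procedure $\mathrm{Name}(j,b)$ that returns an index $c$ with the following guarantee.

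> For every $z$ that survives the queries made during the call, at least $j$ entries of $z-b$ are strictly larger than $z_c-b_c$.

$\mathrm{Name}(1,b)$ simply queries $b$. For $j\ge N$, no vector has $j$ such entries. So a call $\mathrm{Name}(j,0)$ with $j=2^{\lceil\log N\rceil}$ solves the game.

To define $\mathrm{Name}(2j,b)$, put $R'=R+\|b\|_\infty+1$ and $\tau=1/(2N^2)$. Let $q$ be the least positive integer such that
$$3N^2\Lambda\le2^q,\qquad\text{where }\Lambda=4q\lceil\log(NR')\rceil.$$
An *expert* $e$ is a list of $q$ pairs $(c_k,d_k)$, each consisting of an index and a value in $\{1,\dots,R'\}$. For $r\in\{0,\dots,R'\}^N$, let
$$\varphi_e(r)=\max\{0,\ \max_k(d_k-r_{c_k})\}.$$
The expert is *exposed* at $r$ if $\varphi_e(r)>0$. It is *led by $c$* at $r$ if $d_k-r_c=\varphi_e(r)$ for some $k$ with $c_k=c$.

---

**Algorithm 1** $\mathrm{Name}(2j,b)$.

Give every expert weight $\omega_e=1$, and set a counter for each index to zero. Write $\Omega$ for the current total weight. Repeat the following round.

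1. Choose $r\in\{0,\dots,R'\}^N$ minimizing $\Phi(r)=\sum_e\omega_e\varphi_e(r)+\tau\Omega\sum_cr_c$. If $\Omega=0$, take $r=0$.
2. Let $c=\mathrm{Name}(j,b+r)$.
3. If $r_c>0$, set the weight of every expert led by $c$ to zero.
4. If $r_c=0$, double the weight of every exposed expert and increase the counter of $c$. If this counter reaches $\Lambda$, return $c$.

---

*Number of rounds.* The minimizer $r$ has two properties.

- If $r_c>0$, the experts led by $c$ have weight at least $\tau\Omega$. Otherwise lowering $r_c$ by one would decrease $\Phi$.
- The exposed experts have weight at most $N\tau\Omega$. Otherwise raising by one every coordinate below $R'$ would decrease $\Phi$.

Step 4 is executed at most $N\Lambda$ times, and each execution multiplies $\Omega$ by at most $1+1/(2N)$. Initially $\Omega\le2^{\Lambda/4}$. So at all times
$$\Omega\le2^{\Lambda/4}e^{\Lambda/2}<2^\Lambda.\tag{2}$$
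Step 3 requires $\Omega\ge1$ and multiplies $\Omega$ by at most $1-\tau$, so it is executed at most $2N^2\Lambda$ times. There are therefore at most $3N^2\Lambda\le2^q$ rounds.

*Correctness.* Fix a survivor $z$ and let $\sigma=z-b$. Let $t$ be the $2j$th largest entry of $\sigma$, counted with multiplicity. If $2j>N$, let $t=\min\sigma-1$. The set $W=\{c:\sigma_c>t\}$ has fewer than $2j$ elements. It suffices to show that the returned index satisfies $\sigma_c<t$. Suppose it does not.

Call a round *critical* if its answer $c$ satisfies $\sigma_c-r_c\ge t$. The $\Lambda$ rounds that increased the counter of the returned index are critical. In any critical round, the guarantee of $\mathrm{Name}(j,\cdot)$ gives at least $j$ indices $c'$ with
$$\sigma_{c'}-r_{c'}>\sigma_c-r_c\ge t.\tag{3}$$
These indices lie in $W$, so they make up more than half of $W$. A uniformly random $q$-tuple from $W$ misses all of them with probability less than $2^{-q}$. By the union bound, some tuple $(c_1,\dots,c_q)$ contains an index satisfying (3) in every critical round.

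Let $e^*$ be the expert with these indices and with values $d_k=\sigma_{c_k}-t\in\{1,\dots,R'\}$. In each critical round,
$$\varphi_{e^*}(r)>\sigma_c-t-r_c\ge0.\tag{4}$$
If $e^*$ were ever led by the answer $c$, then that round would be critical and would violate (4). So the weight of $e^*$ is never set to zero. By (4), it is doubled at least $\Lambda$ times. This contradicts (2).

*Running time.* The value $R'$ at most doubles from one level of the recursion to the next, which gives the bound on the queries. Hence $q=O(\log(N\log R))$ at every level, and there are $2^{O(q^2)}$ rounds in all.

Each $\varphi_e$ is $L^\natural$-convex, and therefore so is $\Phi$. Such a function can be minimized over an integer box with $\mathrm{poly}(N,\log R')$ evaluations [Murota, 2003, Section 10.3]. It remains to evaluate $\Phi(r)$ and $\Omega$.

Enumerate the $N^q$ tuples of indices. For a fixed tuple, consider the hyperplanes $d_k=r'_{c_k}$ and $d_k-d_l=r'_{c_k}-r'_{c_l}$, where $r'$ ranges over $r$ and the vectors chosen in earlier rounds of this call. They divide $[1,R']^q$ into $2^{O(q^2)}$ faces, which we list by inserting one hyperplane at a time. On each face, $\omega_e$ is constant and $\varphi_e(r)$ is affine in $d$. The integer points of a face are described by bounds on the variables and on their differences.

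We sum a polynomial over such a set by eliminating one variable at a time. Split into cases according to which lower bound on the variable is largest and which upper bound is smallest, breaking ties by index and requiring the range to be nonempty. Each case adds only constraints of the same kind, and in each case the sum is a polynomial in the remaining variables, of degree one higher. This takes $2^{O(q\log q)}$ operations on numbers with $2^{O(q)}$ bits. The total time is $2^{O(q^2)}$. □

### 4.3 Integer Payoffs

**Theorem 4.7.** *Suppose the payoffs are integers of absolute value at most a given $u\ge4$. A Las Vegas algorithm computes an exact CE with support size at most $N+1$ in an expected*
$$2^{O(\log^2(K\log\log u))}$$
*operations. A variant uses an expected $\mathrm{poly}(K,\log\log u)$ expected-utility evaluations and arithmetic operations, together with a Boolean computation in space $\mathrm{poly}(K,\log\log u)$. In both cases, all numbers have length polynomial in $\log u$ and the operation bound.*

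*Proof.* By repeated squaring, find an integer $R\ge N\log(2Nu)$ within a constant factor of this bound. Run the solver of Lemma 4.6, or that of Lemma 4.5 for the variant. Answer a query $w$ by calling the Sector Oracle with $\rho_c=2^{w_c}$ and $\alpha=1$. Let $C$ be the union of all sets returned, and apply Lemma 3.2 to $C$.

Suppose this gives a witness $y$. Its coordinates are integers between $1$ and $(2Nu)^N$, so $z_c=\lfloor\log y_c\rfloor$ lies in $\{0,\dots,R\}$. If the answer $c$ to some query $w$ maximized $z-w$, then $y_c/\rho_c\ge\frac12\max_{c'}y_{c'}/\rho_{c'}$, contrary to (1). So $z$ survives, which is impossible. Lemma 3.2 therefore returns a CE.

Let $Q$ be the solver's bound on the number of queries. Each power $2^{w_c}$ costs $O(\log(NR))$ multiplications, so the work outside the solver is $\mathrm{poly}(K,Q,\kappa,\log R)$. Each call to the Sector Oracle starts afresh from $\rho$ and the game, so the lengths of the numbers do not accumulate.

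Choose $\kappa=O(\log(KQ))$ so that all calls to Lemma 4.1 succeed with probability at least $1/2$. Restart if a step fails, if the operation bound is exceeded, or if no CE is found. Any output solves an exact linear program on true columns of $U$, so it is always correct. □

### 4.4 Removing the Dependence on the Payoffs

We now assume algebraic payoffs. We keep a list of positive reals $f_1,\dots,f_T$, called *scales*, and write $\theta=(\log f_1,\dots,\log f_T)$. The algorithm never computes $\theta$. It can, however, find the sign of $\theta\cdot g$ for an integer vector $g$ by comparing two products of powers, using $O(T\log(2+\|g\|_\infty))$ operations.

The first step replaces $\theta$ by a short integer vector.

**Lemma 4.8** (after Frank and Tardos [1987]). *Given $B\ge 2$, in $\mathrm{poly}(T,\log B)$ operations we can find $\bar\theta\in\mathbb Z^T$, of length $\mathrm{poly}(T,\log B)$, such that $\bar\theta\cdot g$ and $\theta\cdot g$ have the same sign for all $g\in\mathbb Z^T$ with $\|g\|_\infty\le B$.*

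*Proof.* We check that the Frank–Tardos procedure needs only sign tests. Put $\theta^1=\theta$. While $\theta^i\ne0$, let $M_i=\|\theta^i\|_\infty$ and approximate $\theta^i/M_i$ by bisection. Simultaneous Diophantine approximation [Lenstra *et al.*, 1982] then gives an integer $q_i\ge1$ and a vector $p_i\in\mathbb Z^T$, both of polynomial length, with
$$\|q_i\theta^i/M_i-p_i\|_\infty<1/(TB).$$
Put $\theta^{i+1}=q_i\theta^i-M_ip_i$. Zero coordinates stay zero and a largest coordinate becomes zero, so there are at most $T$ steps. Every quantity compared is an integer linear form in $\theta$ with coefficients of polynomial length.

Since $|\theta^{i+1}\cdot g|<M_i$, the sign of $\theta\cdot g$ is that of the first nonzero $p_i\cdot g$, or zero if there is none. Take $\bar\theta=\sum_iJ^{T-i}p_i$ with $J=2TB\max_i\|p_i\|_\infty+2$. □

The solver will query arbitrary integers, and we must translate them back into products of scales. For this we solve a knapsack problem with a relaxed bound on the coefficients.

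**Lemma 4.9.** *There is a bound $B_1=2^{\mathrm{poly}(T)}$ and a polynomial-time algorithm with the following behavior. Given $\bar\theta\in\mathbb Z^T$ and integers $t\le t'$, it either finds $v\in\mathbb Z^T$ with $\|v\|_\infty\le B_1$ and $t\le\bar\theta\cdot v\le t'$, or correctly reports that no $g\in\{-2,\dots,2\}^T$ satisfies $t\le\bar\theta\cdot g\le t'$.*

*Proof.* We describe a procedure that succeeds whenever such a $g$ exists. If any step fails, or the result lacks the required properties, we report that none exists.

Let $\Delta=t'-t+1$, and use the norm $\|v\|^2=\|v\|_2^2+(\bar\theta\cdot v/\Delta)^2$. Find a rational $\zeta\in[-2,2]^T$ with $t\le\bar\theta\cdot\zeta\le t'$. Then $\|g-\zeta\|\le5T$.

Compute an LLL-reduced basis $b_1,\dots,b_T$ of $\mathbb Z^T$ for this norm. By Cramer's rule, Hadamard's inequality and the LLL bound on the orthogonality defect, every $v=\sum_kv_kb_k$ satisfies $|v_k|\,\|b_k\|\le2^{T^2}\|v\|$. Put $E=5T2^{T^2}$.

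Round the coordinates of $\zeta$ in this basis to the nearest integers, obtaining $g^\circ$. Each rounded coordinate is at least as close to that of $\zeta$ as the corresponding coordinate of $g$. Hence $\|g^\circ-\zeta\|\le TE$, and
$$g-g^\circ=\sum_k\beta_kb_k\qquad\text{with integers }\beta_k\text{ satisfying }|\beta_k|\,\|b_k\|\le2E.$$
Discard the basis vectors of norm greater than $2E$, since their coefficients vanish. If none remain, return $g^\circ$. The remaining vectors have $|\bar\theta\cdot b_k|\le2E\Delta$ and $|\beta_k|\le2E$.

Next run Euclid's algorithm. While two remaining vectors satisfy $|\bar\theta\cdot b|\ge|\bar\theta\cdot b'|>\Delta$, subtract from $b$ the integer multiple of $b'$ that minimizes $|\bar\theta\cdot b|$. This at least halves $|\bar\theta\cdot b|$, so there are at most $T(1+\log2E)$ steps. Each step multiplies the bounds on the norms and on the coefficients by at most $1+2E$. At the end, both are at most some integer $E'=2^{\mathrm{poly}(T)}$ that depends only on $T$. After renumbering, $|\bar\theta\cdot b_k|\le\Delta$ for all remaining $k\ge2$.

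Let $Y=E'\sum_{k\ge2}|\bar\theta\cdot b_k|$. Find an integer $\beta_1'\in[-E',E']$ such that the interval
$$I=[t,t']-\bar\theta\cdot(g^\circ+\beta_1'b_1)$$
meets $[-Y,Y]$. The value $\beta_1$ shows that one exists.

By changing one coefficient $\beta_k'\in[-E',E']$ by one unit at a time, we can move $\sum_{k\ge2}\beta_k'\,\bar\theta\cdot b_k$ monotonically from $-Y$ to $Y$ in steps of size at most $\Delta$. The interval $I$ contains $\Delta$ consecutive integers, so some value along this walk lies in $I$. Find it by binary search, and return $v=g^\circ+\sum_k\beta_k'b_k$. Its entries are bounded by $B_1=2+TE+TE'^2$. □

From now on, $\bar\theta$ is the vector given by Lemma 4.8 for $B=2NB_1+2$.

**Lemma 4.10.** *Given $w\in\mathbb Z^N$, in polynomial time we can find $h_1,\dots,h_N\in\mathbb Z^T$, with entries bounded by $NB_1$, such that for all $c,c'$ and all $g\in\{-2,\dots,2\}^T$,*
$$\bar\theta\cdot g\ge w_c-w_{c'}\quad\Longrightarrow\quad\theta\cdot g\ge\theta\cdot(h_c-h_{c'}).$$

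*Proof.* For each pair $c,c'$, put $t=w_c-w_{c'}$ and run Lemma 4.9 with $t'=\max\{t,2\|\bar\theta\|_1\}$. If it finds no vector, then the implication is vacuous for this pair.

Otherwise, use bisection to find a value $t'$ at which the algorithm returns a vector $v_{cc'}$, and such that either $t'=t$ or the algorithm returns none at $t'-1$. Then
$$t\le\bar\theta\cdot v_{cc'}\le\bar\theta\cdot g$$
for every $g\in\{-2,\dots,2\}^T$ with $\bar\theta\cdot g\ge t$. Create an arc from $c'$ to $c$ of length $\bar\theta\cdot v_{cc'}$.

The differences $w_c-w_{c'}$ sum to zero around a cycle, so no cycle is negative. Let $h_c$ be the sum of the arc vectors along a shortest simple path ending at $c$, allowing any starting point and the empty path. Then $\bar\theta\cdot(h_c-h_{c'})\le\bar\theta\cdot v_{cc'}\le\bar\theta\cdot g$. Since $\|g-h_c+h_{c'}\|_\infty\le B$, Lemma 4.8 transfers the inequality between the outer terms to $\theta$. □

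It remains to show that few scales are ever needed. Each determinant in Lemma 3.2 is an integer polynomial in the $\ell$ parameters. Its degree is at most some $d_0=\mathrm{poly}(K)$, and the absolute values of its coefficients sum to at most $2^{h_0}$, where $h_0=\mathrm{poly}(K)$. Let $A$ be the least positive integer with
$$2^A>(Ad_0+1)^\ell\,\bigl(A(h_0+1)+2\bigr).$$
Then $A=\mathrm{poly}(K)$.

**Lemma 4.11.** *Let $P_1,\dots,P_A$ be such polynomials, all nonzero at the parameter vector $a$. Then some nonzero $\varepsilon\in\{0,\pm1\}^A$ satisfies $\bigl|\sum_k\varepsilon_k\log|P_k(a)|\bigr|\le A$.*

*Proof.* For $I\subseteq\{1,\dots,A\}$, let $P_I=\prod_{k\in I}P_k$. There are $2^{2^A}$ families of such subsets. The sum of the $P_I$ over a family involves at most $(Ad_0+1)^\ell$ monomials, with integer coefficients bounded by $2^{A(h_0+1)}$. By the choice of $A$, two distinct families have the same sum.

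This gives a nontrivial identity $\sum_I\chi_IP_I=0$ with $\chi_I\in\{0,\pm1\}$. Evaluate it at $a$. In absolute value, the largest term is at most $2^A$ times the second largest. If these terms belong to $I$ and $I'$, take $\varepsilon=\mathbf 1_I-\mathbf 1_{I'}$. □

---

**Algorithm 2** Exact CE for real parameters.

Start with $C=\emptyset$ and the single scale $f_1=1$. Repeat the following phase.

1. Compute $\bar\theta$ for the current scales, and put $R=2\|\bar\theta\|_1+2$.
2. Run a solver for the sector game. To answer a query $w$, compute $h_1,\dots,h_N$ by Lemma 4.10. Call the Sector Oracle with $\rho_c=\prod_kf_k^{(h_c)_k}$ and $\alpha=2A$. Add the returned profiles to $C$, and answer with the returned index.
3. Apply Lemma 3.2 to $C$. If it gives a CE, output it. Otherwise append all $N$ coordinates of the witness to the list of scales.

---

**Theorem 4.12.** *For a representation with polynomial type, the polynomial expectation property and algebraic payoffs, and for arbitrary real parameters, a Las Vegas algorithm computes an exact CE with support size at most $N+1$. It can be implemented with either of the following expected costs:*

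1. *$2^{O(\log^2K)}$ operations in total;*
2. *$\mathrm{poly}(K)$ operations on real numbers, together with a Boolean computation in space $\mathrm{poly}(K)$.*

*If the sector game has a solver running in time $\mathrm{poly}(N,\log R)$, then $\mathrm{poly}(K)$ operations suffice in total. On integer parameters, all numbers can be kept of length polynomial in the input length and the operation bound. The algorithm is deterministic for graphical, polymatrix and congestion games.*

*Proof.* Call a positive number *captured* in a phase if its logarithm is within $A$ of $\theta\cdot g$ for some $g\in\{0,\pm1\}^T$. We claim that a witness $y$ found in Step 3 has a coordinate that is not captured.

Suppose instead that $|\log y_c-\theta\cdot g_c|\le A$ for every $c$, where $g_c\in\{0,\pm1\}^T$. Put $z_c=\bar\theta\cdot g_c+\|\bar\theta\|_1\in\{0,\dots,R\}$. Since $z$ does not survive Step 2, some query $w$ received an answer $c$ that maximizes $z-w$. For every $c'$ we then have
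$$\bar\theta\cdot(g_c-g_{c'})\ge w_c-w_{c'}.$$
Lemma 4.10 gives $\theta\cdot(g_c-h_c)\ge\theta\cdot(g_{c'}-h_{c'})$. Since $\log\rho_c=\theta\cdot h_c$, it follows that
$$\log(y_c/\rho_c)\ge\log(y_{c'}/\rho_{c'})-2A\qquad\text{for all }c'.$$
This contradicts (1) and proves the claim.

Now suppose that $A$ phases end with a witness, and choose an uncaptured coordinate from each. Apply Lemma 4.11 to the corresponding determinants, and let $k$ be the last index with $\varepsilon_k\ne0$. The earlier chosen numbers are all scales during phase $k$. Hence the $k$th number is captured in that phase, a contradiction.

There are therefore at most $A$ phases. Consequently $T\le1+NA$, and $\log B$ and $\log R$ are polynomial in $K$. If the solver makes at most $Q$ queries, all work outside it takes $\mathrm{poly}(K,Q)$ operations. Lemmas 4.6 and 4.5 give the two stated costs, and a polynomial-time solver would give the conditional bound. Failures of Lemma 4.1 are handled as in Theorem 4.7. The remark following that lemma gives the deterministic cases.

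Finally, consider integer parameters. The only step that can create numbers of super-polynomial length is raising scales to powers, and the exponents are at most $2^{\psi(K)}$ for a fixed polynomial $\psi$. Square the number $2$ at most $\psi(K)$ times, stopping as soon as the result exceeds $\max_i|a_i|$.

If it never does, then the input has length at least $2^{\psi(K)}$, and the powers formed by Algorithm 2 have length polynomial in the input length. If it does, then the payoffs have a bound $u$ with $\log\log u=\mathrm{poly}(K)$. In that case we run the algorithm of Theorem 4.7 instead, which meets the same operation bounds. □

## 5 Conclusion

The number of operations needed to find an exact correlated equilibrium of a compact game can be bounded quasi-polynomially in terms of the structure of the game alone. The expected-utility oracle makes this possible because it refutes whole neighborhoods of dual vectors, with a width that does not depend on the payoffs. An arbitrary separation oracle does not.

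We leave open whether the bound can be made polynomial. By Theorem 4.12, it would suffice to solve the sector game in polynomial time. That game needs only polynomially many queries, so the remaining difficulty is in choosing them efficiently. The price search achieves this when every coordinate receives a sign, and the question is whether one coordinate per query is enough.

## References

- B. Awerbuch and R. Kleinberg (2008). Online linear optimization and adaptive routing. *J. Computer and System Sciences* 74(1).
- X. Chen, Y. Li and M. Yannakakis (2024). Computing a fixed point of contraction maps in polynomial queries. *STOC*.
- S. Chubanov (2015). A polynomial projection algorithm for linear feasibility problems. *Mathematical Programming* 153.
- C. Comin (2026). Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.
- D. Dadush, L. A. Végh and G. Zambelli (2026). On finding exact solutions of linear programs in the oracle model. arXiv:2606.11820.
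- G. Farina and C. Pipis (2024). Polynomial-time computation of exact Φ-equilibria in polyhedral games. arXiv:2402.16316.
- J. Fearnley (2026). How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
- A. Frank and É. Tardos (1987). An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7(1).
- M. Grötschel, L. Lovász and A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.
- S. Hart and D. Schmeidler (1989). Existence of correlated equilibria. *Mathematics of Operations Research* 14(1).
- A. X. Jiang and K. Leyton-Brown (2010). Polynomial-time computation of exact correlated equilibrium in compact games. arXiv:1011.0253.
- A. K. Lenstra, H. W. Lenstra and L. Lovász (1982). Factoring polynomials with rational coefficients. *Mathematische Annalen* 261.
- Y. Li, J. Tang and C. Fang (2026). Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390.
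- K. Murota (2003). *Discrete Convex Analysis*. SIAM.
- OpenAI (2026). Preprint on strongly polynomial linear programming, as described by Comin [2026] and Li *et al.* [2026].
- C. H. Papadimitriou and T. Roughgarden (2008). Computing correlated equilibria in multi-player games. *J. ACM* 55(3).
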